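# A short proof of global regularity for patches of nonlinear transport equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantero, Mateu, Orobitg and Verdera proved that $C^{1+\gamma}$ patches in $\mathbb R^n$ remain $C^{1+\gamma}$ for all time when the velocity is given by any odd $C^2$ kernel, homogeneous of degree $1-n$. We give a short, complete proof. We measure the regularity of a domain by the size of two convex sets touching its boundary from opposite sides, and estimate how this size changes in one step of Euler's polygon method. Iterating gives the global solution directly. No contour dynamics equation, defining function, commutator or extension theorem is used. We also prove uniqueness in a larger class.

## 1. Introduction

Fix $0<\gamma<1$ and an odd kernel $k\in C^2(\mathbb R^n\setminus\{0\},\mathbb R^n)$, homogeneous of degree $1-n$. Consider

$$\partial_t\rho+u\cdot\nabla\rho=0,\qquad u=k*\rho,\qquad \rho(\cdot,0)=\chi_{D_0}. \tag{1}$$

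As usual (see [15]), a *weak solution* on a time interval containing $0$ is a measurable function $\rho$ such that $\|\rho(\cdot,t)\|_1+\|\rho(\cdot,t)\|_\infty$ is locally bounded in $t$ and

$$\int(\rho\psi)(x,t)\,dx-\int_{D_0}\psi(x,0)\,dx=\int_0^t\!\!\int\rho\,\big(\partial_s\psi+u\cdot\nabla\psi+\psi\operatorname{div}u\big)\,dx\,ds \tag{2}$$

for all $t$ in the interval and all $\psi\in C^1_c(\mathbb R^{n+1})$. An open set has *$C^{1+\gamma}$ boundary* if near each boundary point, after a rigid motion, it is the region above the graph of a $C^{1+\gamma}$ function.

**Theorem.** *Let $D_0\subset\mathbb R^n$ be a bounded domain with $C^{1+\gamma}$ boundary.*

*(a) There are bounded domains $D_t$, $t\in\mathbb R$, with $C^{1+\gamma}$ boundary, such that $\chi_{D_t}$ is a weak solution of (1).*

*(b) Every weak solution with $0\le\rho\le1$ satisfies $\rho(\cdot,t)=\chi_{D_t}$ a.e., for every $t$. In particular, the solution is unique among characteristic functions of domains with $C^{1+\gamma}$ boundary.*

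### Previous results

For the planar Euler equation, persistence of boundary regularity is due to Chemin [7]. Other proofs were given by Bertozzi and Constantin [2], Serfati [13] and Radu [12]. Bertozzi, Garnett, Laurent and Verdera [3] treated the aggregation kernel in $\mathbb R^n$.

Part (a), with uniqueness among $C^{1+\gamma}$ patches, is the main theorem of Cantero, Mateu, Orobitg and Verdera [6]. Verdera [15] gave a simpler proof for simply connected domains in the plane. These are the only proofs for general kernels that we know of. Both rest on:

- local well-posedness of the contour dynamics equation, which needs Hölder estimates for singular integrals on the boundary, and for whose details both papers refer to [3];
- a commutator identity and the Hölder commutator estimate of [2];
- Whitney's extension theorem;
- a logarithmic bound for the velocity gradient.

The $n$-dimensional proof [6] also needs a defining function corrected by the Jacobian of the flow, and a passage between solid and boundary commutators.

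For the planar Cauchy kernel, uniqueness of bounded solutions was recently proved in [4] using quasiconformal maps. Part (a) is false in general for $\gamma=1$ [10, 5].

### What is new

We replace the whole scheme above by one statement, Proposition 4. It says that the map $\mathrm{id}+h\,k*\chi_D$ multiplies a logarithmic measure of the roughness of $D$ by at most $1+Ch$. Euler's polygon method therefore obeys uniform bounds on every bounded time interval, and no local theory is needed.

Of the four ingredients listed, only the logarithmic bound remains, and it is a by-product of one estimate for an absolutely convergent integral. The proof of (a) uses only calculus, basic measure theory and the Arzelà–Ascoli theorem. The dimension, the topology of $D_0$ and the divergence of the velocity need no special treatment.

Part (b) is stronger than the uniqueness statement in [6, 15], since the competing solution need not be regular, Lagrangian, or a patch. Its proof quotes one result, the classical Calderón–Zygmund inequality.

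### Borrowed ideas

The touching condition of Section 2 is the hour-glass condition of Alvarado, Brigham, Maz'ya, Mitrea and Ziadé [1], who showed that it characterizes $C^{1+\gamma}$ domains. Comparison with a half-space comes from [2]. The second estimate in Lemma 2 is a scale-invariant form of an estimate of Vasin (see [6, §3]); related quantitative bounds appear in [11, 9]. Lemma 3 uses a classical argument of Hardy and Littlewood. Section 6 combines a distance-weighted error functional, like those used for interface problems [8], with Yudovich's argument [16]. Everything we need from these sources is proved below.

### Conventions and standard facts

Constants $C,C_1,C_2$ depend only on $n,\gamma,k$. Matrices carry the operator norm, and we write $x=(x',x_n)$. We take $n\ge2$. (The proof also works for $n=1$, where $x'$ is absent and (14) below is trivial.) Replacing $k$ by $-k$ reverses time, so we consider only $t\ge0$.

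Splitting the integral at $|x-y|=s$ and optimizing in $s$ gives

$$\int|x-y|^{1-n}|f(y)|\,dy\le C\|f\|_1^{1/n}\|f\|_\infty^{1-1/n}. \tag{3}$$

Hence $k*f$ is bounded and continuous for $f\in L^1\cap L^\infty$.

If $f\in C^1(\mathbb R^n\setminus\{0\})$ is homogeneous of degree $1-n$, then

$$\int_{S^{n-1}}\partial_if\,d\sigma=\frac1{\log2}\int_{1<|z|<2}\partial_if\,dz=0, \tag{4}$$

because the two boundary terms in the divergence theorem cancel.

The Calderón–Zygmund inequality [14, Ch. II, §§4.2, 6.2] concerns kernels that are $C^1$ off the origin, homogeneous of degree $-n$, and of mean zero on $S^{n-1}$. It says that principal value convolution with such a kernel has norm $O(m)$ on $L^m$, for $2\le m<\infty$. By (4), each distributional derivative of $k$ is such a principal value plus a multiple of the Dirac mass. So, for $f\in L^1\cap L^\infty$,

$$\|\nabla(k*f)\|_m\le Cm\|f\|_m,\qquad 2\le m<\infty. \tag{5}$$

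This gives a meaning to (2) for rough $\rho$. It is not used in the proof of (a).

## 2. Drops

For $\xi\in\mathbb R^n\setminus\{0\}$, define the *drop* of length $r=|\xi|^{1/\gamma}$ by

$$P(\xi)=\{x:\ \xi\cdot x>|x|^{1+\gamma}\}.$$

It has the following properties.

**(P1)** $P(\xi)$ is open and convex, and $P(\theta\xi)\subset P(\xi)$ for $0<\theta\le1$. It contains $s\xi/|\xi|$ for $0<s<r$.

**(P2)** $P(\xi)$ is a rotated copy of $rP(e_n)$. So it lies in $B(0,r)$ and contains a ball of radius $\kappa r$, where $\kappa=\kappa(n,\gamma)\in(0,1)$.

**(P3)** If $P(\xi)$ is disjoint from $P(\eta)$, or from the ball $B(\eta,|\eta|)$, then $\eta$ is a negative multiple of $\xi$. Otherwise $e=\xi/|\xi|+\eta/|\eta|$ has positive scalar product with $\xi$ and $\eta$, and $se$ lies in both sets for small $s>0$.

**Definition.** A nonempty bounded open set $D$ is *$r$-regular* if for each $p\in\partial D$ there is $\xi_p$ with $|\xi_p|=r^\gamma$ such that

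$$p+P(\xi_p)\subset D,\qquad p+P(-\xi_p)\subset\mathbb R^n\setminus D.$$

We call these two sets the *drops at $p$*. For $\lambda\ge1$, we write $D\in\mathcal D_\lambda$ if $D$ is $r$-regular with $r=e^{-\lambda}\operatorname{diam}D$.

By (P1), the classes $\mathcal D_\lambda$ increase with $\lambda$. The drops are open, so they do not meet $\partial D$. We also have:

**(P4)** If $x\notin\partial D$ and $p$ is a nearest point of $\partial D$, then $x-p$ is a multiple of $\xi_p$. Indeed, $B(x,|x-p|)$ lies in $D$ or in its complement. So it misses one of the drops at $p$, and (P3) applies.

**Lemma 1.** *A nonempty bounded open set has $C^{1+\gamma}$ boundary if and only if it is $r$-regular for some $r>0$.*

*Proof.* Suppose the boundary is $C^{1+\gamma}$. Cover it by finitely many charts in which $D=\{\varphi>0\}$, with $\varphi=x_n-g(x')$. By compactness there are $r_0,M>0$ such that each $p\in\partial D$ has a chart containing $B(p,r_0)$ in which

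$$|\varphi(p+x)-\nabla\varphi(p)\cdot x|\le M|x|^{1+\gamma}\quad\text{for }|x|<r_0.$$

Since $|\nabla\varphi|\ge1$, we may take $r=\min(r_0,M^{-1/\gamma})$ and $\xi_p$ in the direction of $\nabla\varphi(p)$.

Conversely, let $D$ be $r$-regular. Rescale so that $r=1$; the $\xi_p$ are then unit vectors. Since the drops miss $\partial D$,

$$|\xi_p\cdot(q-p)|\le|q-p|^{1+\gamma},\qquad p,q\in\partial D. \tag{6}$$

We claim that

$$|\xi_p-\xi_q|\le10|p-q|^\gamma. \tag{7}$$

Suppose not, and let $s=|p-q|$ and $e=(\xi_p-\xi_q)/|\xi_p-\xi_q|$. Then $\xi_p\cdot e=-\xi_q\cdot e=\frac12|\xi_p-\xi_q|>5s^\gamma$. So $x=p+se$ lies in the inner drop at $p$. By (6), $-\xi_q\cdot(x-q)>4s^{1+\gamma}\ge|x-q|^{1+\gamma}$, so $x$ also lies in the outer drop at $q$. This is impossible.

Now place a given boundary point at $0$, with $\xi_0=e_n$. Let $Q=\{|x'|<\delta,\ |x_n|\le\delta\}$ with $\delta$ small. The top of $Q$ lies in $P(e_n)$ and the bottom in $P(-e_n)$. For $p,q\in\partial D\cap Q$, (6) and (7) give

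$$|q_n-p_n|\le\big(|q-p|^\gamma+10|p|^\gamma\big)|q-p|\le\tfrac12|q-p|.$$

Hence each vertical segment of $Q$ meets $\partial D$ exactly once, and $D\cap Q$ is the region above the graph of a Lipschitz function $g$. By (6), $g$ is differentiable, with $\nabla g(p')=-\xi_p'/(\xi_p)_n$. By (7), $\nabla g\in C^\gamma$. ∎

## 3. The velocity of a regular set

In this section $D\in\mathcal D_\lambda$, and

$$R=\operatorname{diam}D,\qquad r=e^{-\lambda}R,\qquad v=k*\chi_D.$$

**Lemma 2.** *The field $v$ is $C^2$ off $\partial D$. If $d=\operatorname{dist}(x,\partial D)>0$, then*

$$|\nabla v(x)|\le C\log(2+R/d),\qquad|\nabla^2v(x)|\le Cr^{-\gamma}d^{\gamma-1}.$$

*Proof.* Fix a smooth function $\zeta$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Put $K(z)=\zeta(|z|/d)\,k(z)$. Then $K$ is odd and $C^2$, and

$$|\nabla^jK(z)|\le C(d+|z|)^{1-n-j},\qquad j=0,1,2.$$

The function $k-K$ is odd and vanishes outside $B(0,d/2)$, while $\chi_D$ is constant on $B(x,d)$. So $v=K*\chi_D$ on $B(x,d/2)$, and we may differentiate under the integral sign. Since $|x-y|\le d+R$ for $y\in D$,

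$$|\nabla v(x)|\le C\int_0^{d+R}\frac{ds}{d+s}=C\log(2+R/d).$$

For the second bound, choose coordinates in which $0$ is a boundary point nearest to $x$ and $\xi_0=r^\gamma e_n$. By (P4), $x=\pm de_n$. Let $H=\{y_n>0\}$. We claim that

$$\int_H\partial_i\partial_jK(x-y)\,dy=0. \tag{8}$$

The function $\partial_i\partial_jK$ is odd and integrable, so its integral over $\{|z_n|<d\}$ vanishes. For either sign of $x_n$, the left side of (8) therefore equals

$$-\int_{z_n>d}\partial_i\partial_jk\,dz=-\frac1d\int_{S^{n-1}\cap H}z_n\,\partial_i\partial_jk\,d\sigma=-\frac1{2d}\int_{S^{n-1}}z_n\,\partial_i\partial_jk\,d\sigma.$$

Here we used polar coordinates and then the evenness of the integrand. The last integral vanishes by (4), because $z_n\partial_i\partial_jk=\partial_i(z_n\partial_jk)-\delta_{in}\partial_jk$. This proves (8).

Thus $\nabla^2v(x)=\int\nabla^2K(x-y)(\chi_D-\chi_H)(y)\,dy$. The function $\chi_D-\chi_H$ vanishes on both drops at $0$, so it is supported in $\{|y_n|\le r^{-\gamma}|y|^{1+\gamma}\}$. This set meets the sphere $|y|=s$ in area at most $Cr^{-\gamma}s^{n-1+\gamma}$. Also $d+|y|\le2(d+|x-y|)$. Hence

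$$|\nabla^2v(x)|\le Cr^{-\gamma}\int_0^\infty\frac{s^{n-1+\gamma}}{(d+s)^{n+1}}\,ds\le Cr^{-\gamma}d^{\gamma-1}.$$

The integral converges because $\gamma<1$. ∎

**Lemma 3.** *There is $C_1>0$ such that $v$ is Lipschitz on $\mathbb R^n$ with constant $C_1\lambda$, and*

$$|\nabla v(x)-\nabla v(y)|\le C_1r^{-\gamma}|x-y|^\gamma \tag{9}$$

*whenever $x$ and $y$ lie in the same drop at a point of $\partial D$.*

*Proof.* Let $P$ be such a drop, and let $B(c,\kappa r)\subset P$. For $z\in P$ and $0<s\le1$, put $z_s=(1-s)z+sc$. By convexity $B(z_s,s\kappa r)\subset P$, so Lemma 2 gives $|\nabla^2v(z_s)|\le Cs^{\gamma-1}/r$. Let $\tau=|x-y|/(2r)\le1$. Integrating along the segments from $x$ to $x_\tau$, from $x_\tau$ to $y_\tau$, and from $y_\tau$ to $y$, we get

$$|\nabla v(x)-\nabla v(y)|\le C\int_0^\tau s^{\gamma-1}ds+C\tau^{\gamma-1}\frac{|x-y|}r\le C\tau^\gamma.$$

This is (9).

At points whose distance from $\partial D$ is at least $\kappa r$, Lemma 2 gives $|\nabla v|\le C\log(2+e^\lambda/\kappa)\le C\lambda$. This applies in particular to the point $c$ of each drop. Any other $x\notin\partial D$ lies in a drop, by (P4) and (P1), and then (9) gives $|\nabla v(x)|\le|\nabla v(c)|+C\le C\lambda$.

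So $v$ is continuous on $\mathbb R^n$, and $|\nabla v|\le C\lambda$ off the $C^1$ hypersurface $\partial D$. Flattening $\partial D$ locally shows that $v$ is locally Lipschitz. Since $\partial D$ is a null set, the Lipschitz constant is $\|\nabla v\|_\infty\le C\lambda$. ∎

## 4. One Euler step

Put $C_2=9C_1/\gamma$.

**Proposition 4.** *Let $D\in\mathcal D_\lambda$, and let $h\ge0$ satisfy $\varepsilon:=C_1\lambda h\le\frac12$. Then $\Phi=\mathrm{id}+h\,k*\chi_D$ is a homeomorphism of $\mathbb R^n$ with*

$$(1-\varepsilon)|x-y|\le|\Phi(x)-\Phi(y)|\le(1+\varepsilon)|x-y|, \tag{10}$$

*and $\Phi(D)\in\mathcal D_{(1+C_2h)\lambda}$.*

*Proof.* By Lemma 3, $\Phi-\mathrm{id}$ has Lipschitz constant at most $\varepsilon$. This gives (10), and $\Phi$ is onto by the contraction principle.

Let $r=e^{-\lambda}\operatorname{diam}D$ and fix $p\in\partial D$. Translate the source and the target so that $p=0$ and $\Phi(0)=0$. Let $P=P(\xi)$ be either of the two drops at $0$, so that $|\xi|=r^\gamma$. We show that $\Phi(P)$ contains a slightly shorter drop.

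By (9), $\nabla\Phi(x)$ has a limit $A$ as $x\to0$ in $P$. It satisfies $|A-I|\le\varepsilon$ and $|\nabla\Phi(x)-A|\le\varepsilon|x|^\gamma/|\xi|$ on $P$. Integrating along segments from $0$ gives

$$|\Phi(x)-Ax|\le\varepsilon|x|^{1+\gamma}/|\xi|,\qquad x\in\overline P.$$

Define $\eta$ by $A^T\eta=\xi$. Then $(1-\varepsilon)|\xi|\le|\eta|\le|\xi|/(1-\varepsilon)$, and therefore

$$|\eta\cdot\Phi(x)-\xi\cdot x|\le\frac{\varepsilon}{1-\varepsilon}|x|^{1+\gamma},\qquad x\in\overline P. \tag{11}$$

On $\partial P$ we have $\xi\cdot x=|x|^{1+\gamma}$. So (11) and (10) give

$$\eta\cdot\Phi(x)\le\frac{|x|^{1+\gamma}}{1-\varepsilon}\le\frac{|\Phi(x)|^{1+\gamma}}{(1-\varepsilon)^3},\qquad x\in\partial P.$$

In other words, the drop $\widetilde P=P\big((1-\varepsilon)^3\eta\big)$ does not meet $\Phi(\partial P)=\partial\Phi(P)$.

It does meet $\Phi(P)$. Indeed, for small $s>0$ we have $s\xi\in P$, $|\Phi(s\xi)|=O(s)$, and $\eta\cdot\Phi(s\xi)=s|\xi|^2+O(s^{1+\gamma})$ by (11); so $\Phi(s\xi)\in\widetilde P$. Since $\widetilde P$ is connected, $\widetilde P\subset\Phi(P)$. The length of $\widetilde P$ is at least

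$$(1-\varepsilon)^{4/\gamma}r\ge e^{-8\varepsilon/\gamma}r=:\tilde r.$$

Applying this to both drops at $p$, we obtain two drops with vertex $\Phi(p)$, one in $\Phi(D)$ and one in its complement. They are disjoint, so by (P3) they point in opposite directions. By (P1) we may shorten both to length $\tilde r$. Thus $\Phi(D)$ is $\tilde r$-regular. Finally, $\operatorname{diam}\Phi(D)\le e^\varepsilon\operatorname{diam}D$, so

$$\log\frac{\operatorname{diam}\Phi(D)}{\tilde r}\le\lambda+\frac{9\varepsilon}\gamma=(1+C_2h)\lambda.\qquad∎$$

## 5. Existence: proof of (a)

**The scheme.** By Lemma 1, $D_0\in\mathcal D_{\lambda_0}$ for some $\lambda_0\ge1$. Put $\lambda(t)=\lambda_0e^{C_2t}$. For $N\in\mathbb N$, let $t_j=j/N$ and $X^N_0=\mathrm{id}$, and define recursively

$$X^N_t=\big(\mathrm{id}+(t-t_j)\,k*\chi_{D^N_{t_j}}\big)\circ X^N_{t_j},\qquad D^N_t=X^N_t(D_0),\qquad t_j\le t\le t_{j+1}.$$

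We run the scheme as long as $C_1\lambda(t)\le N/2$. For large $N$ this covers any given interval $[0,T]$. Since $(1+C_2h)\lambda(t)\le\lambda(t+h)$, Proposition 4 and induction give

$$D^N_t\in\mathcal D_{\lambda(t)}.$$

By (10), for $t\le T$ the map $X^N_t$ and its inverse $Y^N_t$ have Lipschitz constant at most $M=e^{2C_1\lambda(T)T}$. So the sets $D^N_t$ have uniformly bounded measure, and by (3) the velocities are uniformly bounded. Hence the $X^N$ are uniformly Lipschitz on $\mathbb R^n\times[0,T]$. So are the $Y^N$, because $\|Y^N_t-Y^N_s\|_\infty\le M\|X^N_t-X^N_s\|_\infty$.

By Arzelà–Ascoli, along a subsequence $X^N\to X$ and $Y^N\to Y$ locally uniformly on $\mathbb R^n\times[0,\infty)$. The limits are Lipschitz on each $\mathbb R^n\times[0,T]$, and $Y_t=X_t^{-1}$. Define

$$D_t=X_t(D_0),\qquad v(\cdot,t)=k*\chi_{D_t}.$$

Each $D_t$ is a bounded domain, with boundary $X_t(\partial D_0)$.

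**Regularity of the limit.** Fix $t$ and $p=X_t(\alpha)$, with $\alpha\in\partial D_0$. Let $\pm\xi_N$ define the drops of $D^N_t$ at $X^N_t(\alpha)$. Along a further subsequence $\xi_N\to\xi$, where $|\xi|^{1/\gamma}=e^{-\lambda(t)}\operatorname{diam}D_t$.

Drops are defined by a strict inequality, so each $x\in p+P(\pm\xi)$ eventually lies in $X^N_t(\alpha)+P(\pm\xi_N)$. It follows that $Y_t$ maps $p+P(-\xi)$ into the closed set $\mathbb R^n\setminus D_0$. It also maps $p+P(\xi)$ onto an open subset of $\overline{D_0}$, hence into $D_0$. Thus $D_t\in\mathcal D_{\lambda(t)}$. By Lemma 1, $\partial D_t$ is $C^{1+\gamma}$. By Lemma 3, $\|\nabla v(\cdot,t)\|_\infty\le C_1\lambda(t)$.

**The equation.** Let $s_N=\lfloor Ns\rfloor/N$. By construction,

$$X^N_t(\alpha)=\alpha+\int_0^t\big(k*\chi_{D^N_{s_N}}\big)\big(X^N_{s_N}(\alpha)\big)\,ds.$$

For fixed $s$, the functions $\chi_{D^N_{s_N}}=\chi_{D_0}\circ Y^N_{s_N}$ are supported in a fixed ball and converge to $\chi_{D_s}$ off the null set $\partial D_s$. So they converge in $L^1$, and by (3) the velocities converge uniformly to $v(\cdot,s)$. The same argument shows that $v$ is continuous in $(x,t)$. By dominated convergence,

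$$X_t(\alpha)=\alpha+\int_0^tv(X_s(\alpha),s)\,ds.$$

Let $f$ be Lipschitz on $\mathbb R^n$. Then $g(x,t)=f(Y_t(x))$ is locally Lipschitz, and it is constant along the $C^1$ curves $t\mapsto(X_t(\alpha),t)$. Therefore

$$\partial_tg+v\cdot\nabla g=0 \tag{12}$$

wherever $g$ is differentiable, hence almost everywhere. Multiplying by $\psi\in C^1_c$ and integrating by parts gives

$$\int(g\psi)(x,t)\,dx-\int f(x)\psi(x,0)\,dx=\int_0^t\!\!\int g\,\big(\partial_s\psi+\operatorname{div}(\psi v)\big)\,dx\,ds.$$

Take $f=\min\{1,\ j\operatorname{dist}(\cdot,\mathbb R^n\setminus D_0)\}$ and let $j\to\infty$. Then $g\to\chi_{D_t}$ boundedly and pointwise, and we obtain (2). ∎

## 6. Uniqueness: proof of (b)

Keep $X,Y,D_t,v$ from Section 5. Let $\rho$ be a weak solution on $[0,T]$ with $0\le\rho\le1$, and let $u=k*\rho$. In this section, constants $B$ may depend on $T$ and on the two solutions, but not on $x$, $t$, $\delta$ or the exponent $m\ge2$. Put

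$$a=\min\{1,\operatorname{dist}(Y_t(x),D_0)\},\qquad b=\min\{1,\operatorname{dist}(Y_t(x),\mathbb R^n\setminus D_0)\}.$$

These functions are Lipschitz on $\mathbb R^n\times[0,T]$ and satisfy (12). The function $a$ vanishes in $D_t$, and $b$ vanishes outside $D_t$. Define

$$\phi=a+b=\min\{1,\operatorname{dist}(Y_t(x),\partial D_0)\},\qquad w=|\rho-\chi_{D_t}|,$$

$$F(t)=\int w\phi\,dx=\int\rho\,a\,dx+\int(1-\rho)\,b\,dx.$$

We have $0\le w\le1$ and $\|w\|_1\le B$. Since $\phi>0$ off $\partial D_t$, it suffices to prove that $F\equiv0$.

**An identity for $F$.** By (3) and (5), the functions $\rho$, $\rho u$ and $\rho\operatorname{div}u$ are integrable on $\mathbb R^n\times[0,T]$. So, by mollification and cutoff, (2) holds for all bounded Lipschitz $\psi$. We apply it to $a$ and $b$.

Since $b$ has compact support, $\int\operatorname{div}(bu)\,dx=0$, and so

$$\int b(x,t)\,dx-\int_{D_0}b(x,0)\,dx=\int_0^t\!\!\int\big(\partial_sb+u\cdot\nabla b+b\operatorname{div}u\big)\,dx\,ds.$$

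Add (2) for $a$, subtract (2) for $b$, and use (12). The initial terms disappear, and we get

$$F(t)=\int_0^t\!\!\int w\,\big((u-v)\cdot\nabla\phi+\phi\operatorname{div}u\big)\,dx\,ds. \tag{13}$$

**A thin layer estimate.** We claim that, for all $x$ and $0\le\delta\le1$,

$$\int_{\{\phi\le\delta\}}\frac{w(y)}{|x-y|^{n-1}}\,dy\le Bm\,\delta^{1-1/m}. \tag{14}$$

For $\delta=1$ this follows from (3). For $\delta<1$, the set $\{\phi\le\delta\}$ is the image under $X_t$ of the closed $\delta$-neighbourhood of $\partial D_0$. Cover $\partial D_0$ by finitely many bounded pieces of Lipschitz graphs, and flatten each graph. This covers $\{\phi\le\delta\}$ by a fixed number of images of the slab

$$S=\{|z'|\le B,\ |z_n|\le B\delta\}$$

under uniformly bi-Lipschitz homeomorphisms of $\mathbb R^n$. After changing variables, it remains to note that for every $x$

$$\int_S\frac{dz}{|x-z|^{n-1}}\le\int_{|z'|\le B}\frac{dz'}{|x'-z'|^{n-1-1/m}}\int_{|z_n|\le B\delta}\frac{dz_n}{|x_n-z_n|^{1/m}}\le Bm\,\delta^{1-1/m}.$$

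**Conclusion.** We have $|u-v|(x)\le C\int|x-y|^{1-n}w(y)\,dy$. Using symmetry in $x$ and $y$, then (14) with $\delta=\phi(x)$, and then Hölder's inequality, we obtain

$$\int w|u-v|\,dx\le2C\iint_{\phi(y)\le\phi(x)}\frac{w(x)w(y)}{|x-y|^{n-1}}\,dy\,dx\le Bm\int w\,\phi^{1-1/m}\,dx\le Bm\,F^{1-1/m}.$$

Since $0\le w\phi\le1$, Hölder's inequality and (5) also give

$$\int w\phi\,|\operatorname{div}u|\,dx\le\|\operatorname{div}u\|_m\,F^{1-1/m}\le Bm\,F^{1-1/m}.$$

By (13), $F$ is absolutely continuous, $F(0)=0$, and $F'\le BmF^{1-1/m}$ a.e. Hence $\frac d{dt}(F+\epsilon)^{1/m}\le B$ a.e. for every $\epsilon>0$. If $F(t_0)=0$, it follows that

$$F(t)\le\big(B(t-t_0)\big)^m,\qquad t_0\le t\le T.$$

Letting $m\to\infty$ shows that $F(t)=0$ whenever $0\le t-t_0\le1/(2B)$. Finitely many such steps give $F\equiv0$ on $[0,T]$.

Finally, a domain with $C^{1+\gamma}$ boundary is the interior of its closure. So two such domains that agree up to a null set are equal. ∎
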